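\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\renewcommand{\L}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fqb}{\overline{\mathbb{F}}_q}
\newcommand{\dgg}{\mathscr{D}_G(G)}
\newcommand{\mep}{\mathscr{M}_e^{perv}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Trivial $\L$-packets and easy groups]
{A short proof that unipotent groups\\ with trivial $\L$-packets are easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyarchenko and Drinfeld conjectured that the $\L$-packets of character sheaves on a unipotent group are all singletons exactly when each element lies in the neutral component of its own centralizer. Over $\fqb$, Lipman recently deduced the second condition from the first using Shintani descent. We give a short proof of this implication from the naturality of the twist automorphism. It does not use finite fields, and the conjecture follows over every algebraically closed field of positive characteristic.
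\end{abstract}

\maketitle

\section*{Introduction}

Following a proposal of Lusztig \cite{Lu}, Boyarchenko and Drinfeld defined character sheaves on unipotent groups in \cite{BD06} and established their basic properties in \cite{BD14}. These sheaves come in finite sets called $\L$-packets. One of the original conjectures predicts when all of these sets are singletons:

\begin{conjecture}[{\cite[Conjecture 5]{BD06}}]
A unipotent group over an algebraically closed field $k$ of characteristic $p>0$ has trivial $\L$-packets precisely when it is easy.
\end{conjecture}

For $k=\fqb$, Boyarchenko showed that easy groups have trivial $\L$-packets \cite{B13}, and Lipman proved the converse \cite[Theorem 1]{Li}. We give a simpler proof of Lipman's theorem, which also removes the restriction on $k$:

\begin{mainthm}[\ref{thm}]
Let $G$ be a unipotent group, not necessarily connected, over an algebraically closed field of characteristic $p>0$. If all $\L$-packets of $G$ are trivial, then $G$ is easy.
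\end{mainthm}

The proof has two steps. An element outside the neutral component of its centralizer gives a sheaf $M$ whose twist is a scalar $\zeta\neq1$. Then, for a minimal closed idempotent $e$ with $e*M\neq0$, the nonzero maps $M\to e*M$ and $\one\to e$ force the $\L$-packet of $e$ to contain one character sheaf of twist $\zeta$ and another of twist $1$.

The only earlier proof we know is that of \cite{Li}. It first shows that $G$ is connected, using admissible pairs and \cite[Proposition 8.1(c)]{B10}. It then combines three results over finite fields: Boyarchenko's theorem that character sheaves give a basis of class functions \cite{B13}, Deshpande's formula relating twists to the Asai twisting operator \cite{De}, and a criterion for easiness in terms of that operator. We use none of these steps. Our inputs are two structure theorems from \cite{BD14}, Theorems \ref{structure} and \ref{enough} below. Both hold for all unipotent groups, both are among the preliminaries of \cite{Li}, and neither mentions centralizers or twists.

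The idea of studying easy groups through twists is due to Boyarchenko \cite{B10}, and it is central to \cite{Li}. We also follow \cite[Lemma 2.4]{Li} in computing twists by splitting an object into shifts of character sheaves. The sheaf $M$ is modeled on the standard modules over the quantum double of a finite group \cite[\S3.2]{BK}. What we add is the direct comparison of $M$ with character sheaves through the map $M\to e*M$.

\section{Preliminaries}

\subsection*{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $\ell\neq p$ is a prime, and $G$ is a smooth unipotent algebraic group over $k$. Closed subgroups carry their reduced structure. We write $\mathscr{D}(X)=D^b_c(X,\qlb)$.

\subsection{Easy groups}
For $g\in G(k)$, let $Z(g)$ be the centralizer of $g$ and $Z(g)^\circ$ its neutral component.

\begin{definition}
The group $G$ is \emph{easy} if $g\in Z(g)^\circ$ for all $g\in G(k)$.
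\end{definition}

\subsection{Character sheaves and $\L$-packets}
Our conventions are those of \cite[\S1]{BD14}. Let $c:G\times G\to G$ be given by $c(x,g)=xgx^{-1}$. An object of the equivariant derived category $\dgg$ is a complex $M\in\mathscr{D}(G)$ with an isomorphism $\phi_M:c^*M\to\pr_2^*M$ satisfying the cocycle condition. A morphism is a map $u:M\to N$ in $\mathscr{D}(G)$ such that
\begin{equation}\label{morphism}
\phi_N\circ c^*u=\pr_2^*u\circ\phi_M.
\end{equation}
This category is braided monoidal under the convolution $M*N=\mu_!(M\boxtimes N)$, where $\mu$ is the multiplication of $G$. Its unit $\one$ is the delta sheaf at $1\in G$.

\begin{definition}
An object $e\in\dgg$ is a \emph{closed idempotent} if there is a morphism $\pi:\one\to e$ for which $\id_e*\pi$ is an isomorphism. It is \emph{minimal} if $e\neq0$ and each closed idempotent $e'$ satisfies $e*e'=0$ or $e*e'\cong e$.
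\end{definition}

For a minimal closed idempotent $e$, let $e\dgg$ be the full subcategory of objects $N$ with $e*N\cong N$. Let $\mep\subset e\dgg$ be the full subcategory of objects whose underlying complex is perverse.

\begin{definition}
The \emph{$\L$-packet} $\L(e)$ is the set of isomorphism classes of indecomposable objects of $\mep$. Its members are called \emph{character sheaves}. It is \emph{trivial} if it has exactly one member.
\end{definition}

We need the following two theorems of Boyarchenko and Drinfeld.

\begin{theorem}[{\cite[Theorem 1.15(a),(c),(e)]{BD14}}]\label{structure}
Let $e$ be a minimal closed idempotent. Then $\mep$ is a semisimple abelian category with finitely many simple objects, each with endomorphism algebra $\qlb$, and the canonical functor $D^b(\mep)\to e\dgg$ is an equivalence.
\end{theorem}

A bounded complex over a semisimple abelian category is isomorphic in the derived category to the sum of its shifted cohomology objects. So every object of $e\dgg$ is a finite direct sum of objects $C[n]$ with $C\in\L(e)$ and $n\in\mathbb{Z}$.

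\begin{theorem}[{\cite[Theorem 1.49(c)]{BD14}}]\label{enough}
If $M\in\mathscr{D}(G)$ is nonzero, then $e*M\neq0$ for some minimal closed idempotent $e\in\dgg$.
\end{theorem}

\subsection{Twists}
Let $\Delta:G\to G\times G$ be the diagonal, so that $c\circ\Delta=\pr_2\circ\Delta=\id_G$.

\begin{definition}[{\cite[\S4.9]{B10}, \cite[\S1.5.4]{BD14}}]
The \emph{twist} of $M\in\dgg$ is the automorphism $\theta_M=\Delta^*\phi_M^{-1}$ of $M$ in $\dgg$. We say that $M$ \emph{has twist} $\zeta\in\qlb^\times$ if $\theta_M=\zeta\id_M$.
\end{definition}

On the stalk $M_g$, the twist is the action of the element $g\in Z(g)$. In particular, $\one$ has twist $1$. Twists commute with shifts, and applying $\Delta^*$ to \eqref{morphism} shows that they are natural:
\begin{equation}\label{natural}
\theta_N\circ u=u\circ\theta_M\qquad\text{for every }u:M\to N\text{ in }\dgg.
\end{equation}

\section{Main Results}

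\subsection{Objects with scalar twist}

\begin{lemma}\label{sheaf}
If $G$ is not easy, then some nonzero $M\in\dgg$ has twist $\zeta\neq1$.
\end{lemma}

\begin{proof}
Choose $g\in G(k)$ with $g\notin Z(g)^\circ$. The morphism
\[
f:G/Z(g)^\circ\longrightarrow G,\qquad xZ(g)^\circ\longmapsto xgx^{-1},
\]
is $G$-equivariant and has finite fibers. Hence $P=f_!\qlb$ is an equivariant constructible sheaf, concentrated in degree $0$. By proper base change, $P_g$ is the space of $\qlb$-valued functions on the finite set $Z(g)/Z(g)^\circ$, with $Z(g)$ acting by left translation. The element $g$ permutes this set nontrivially, so it has an eigenvalue $\zeta\neq1$ on $P_g$. The equivariant subsheaf $M=\ker(\theta_P-\zeta\id_P)$ therefore has nonzero stalk at $g$. It has twist $\zeta$, since $\theta_M$ is the restriction of $\theta_P$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that $M\in\dgg$ has twist $\zeta$, and let $e$ be a minimal closed idempotent with $e*M\neq0$. Then some $C\in\L(e)$ has twist $\zeta$.
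\end{lemma}

\begin{proof}
Choose $\pi:\one\to e$ with $\id_e*\pi$ invertible, and put
\[
u=\pi*\id_M:M\longrightarrow e*M.
\]
By associativity, $\id_e*u:e*M\to e*(e*M)$ is an isomorphism. Thus $e*M$ lies in $e\dgg$, and $u\neq0$ because $e*M\neq0$.

By Theorem \ref{structure}, $e*M$ is a finite direct sum of shifts of members of $\L(e)$. So $u$ has a nonzero component $v:M\to C[n]$ with $C\in\L(e)$. By the same theorem, $\theta_C$ is a scalar $\lambda$. Now \eqref{natural} gives
\[
\lambda v=\theta_{C[n]}\circ v=v\circ\theta_M=\zeta v,
\]
and therefore $\lambda=\zeta$.
\end{proof}

\subsection{Unipotent groups with trivial $\L$-packets}

\begin{theorem}\label{thm}
If all $\L$-packets of $G$ are trivial, then $G$ is easy.
\end{theorem}

\begin{proof}
Suppose that $G$ is not easy. Lemma \ref{sheaf} gives a nonzero $M$ with twist $\zeta\neq1$, and Theorem \ref{enough} gives a minimal closed idempotent $e$ with $e*M\neq0$. We also have $e*\one\cong e\neq0$. Applying Lemma \ref{transfer} to $M$ and to $\one$, we obtain members of $\L(e)$ with twists $\zeta$ and $1$. By \eqref{natural} they are not isomorphic, so $\L(e)$ is not trivial.
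\end{proof}

This completes the proof of the main theorem. The opposite implication is a standard consequence of known results. We include it in order to record the whole conjecture over $k$; for $k=\fqb$, the following is \cite[Corollary 2.9]{Li}.

\begin{corollary}
For a unipotent group $G$ over $k$, these three conditions are equivalent:
\begin{enumerate}
\item all $\L$-packets of $G$ are trivial;
\item $G$ is easy;
\item $\theta_M=\id_M$ for every $M\in\dgg$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm} is $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is \cite[Lemma 4.16]{B10}, which is proved over any field of characteristic $p$.

Assume (3), and let $e$ be a minimal closed idempotent. By \cite[Theorem 1.15(b)--(d)]{BD14}, there is an integer $n_e$ such that $\mathscr{M}_e=\mep[n_e]$ is a modular category under convolution, with the braiding $\beta$ and the twist $\theta$ of $\dgg$. For $A,B\in\mathscr{M}_e$, the ribbon identity
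\[
\theta_{A*B}=\beta_{B,A}\circ\beta_{A,B}\circ(\theta_A*\theta_B)
\]
gives $\beta_{B,A}\circ\beta_{A,B}=\id$. The $S$-matrix of $\mathscr{M}_e$, whose rows and columns are indexed by $\L(e)$, thus has entries
\[
\tr(\beta_{B,A}\circ\beta_{A,B})=\dim A\cdot\dim B.
\]
So it has rank one. It is also invertible, by modularity, and hence $\L(e)$ has exactly one member.
\end{proof}

\begin{thebibliography}{BD14}

\bibitem[BK01]{BK}
B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[Boy10]{B10}
M.~Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. (N.S.) \textbf{16} (2010), 857--933; arXiv:0712.2614.

\bibitem[Boy13]{B13}
M.~Boyarchenko, \emph{Character sheaves and characters of unipotent groups over finite fields}, Amer. J. Math. \textbf{135} (2013), 663--719; arXiv:1006.2476.

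\bibitem[BD06]{BD06}
M.~Boyarchenko and V.~Drinfeld, \emph{A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic}, arXiv:math/0609769.

\bibitem[BD14]{BD14}
M.~Boyarchenko and V.~Drinfeld, \emph{Character sheaves on unipotent groups in positive characteristic: foundations}, Selecta Math. (N.S.) \textbf{20} (2014), 125--235. Numbering as in arXiv:0810.0794.

\bibitem[Des16]{De}
T.~Deshpande, \emph{Shintani descent for algebraic groups and almost characters of unipotent groups}, Compos. Math. \textbf{152} (2016), 1697--1724.

\bibitem[Lip25]{Li}
S.~Lipman, \emph{Unipotent groups with trivial $\L$-packets are easy}, arXiv:2512.13556, version dated April 23, 2026.

\bibitem[Lus06]{Lu}
G.~Lusztig, \emph{Character sheaves and generalizations}, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006, 443--455.

\end{thebibliography}

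\end{document}
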